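\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\veps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\KS}{\mathcal{KS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\dimtH}{\dim_{\mathrm{tH}}}
\newcommand{\mynorm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\LIM}{LIM}
\DeclareMathOperator{\osc}{osc}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myrmk}[mythm]{Remark}
\newtheorem{mydef}[mythm]{Definition}

\begin{document}

\title{{\large{Korevaar-Schoen spaces on Sierpi\'nski carpets:\\ the endpoint $p=1$ and the existence of limits}}}
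\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the weak monotonicity of the critical Korevaar-Schoen energies on all \emph{generalized Sierpi\'nski carpets} for all $p\in[1,+\infty)$. At the endpoint $p=1$ the critical exponent is $\dimH-\dimtH+1$, which confirms a conjecture of Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev. We also prove that the Bourgain-Brezis-Mironescu limit exists for $p>1$, and that it may fail to exist for $p=1$.
\end{abstract}

\section{Introduction}

On a fractal, Sobolev and BV functions can be defined through averaged difference quotients. For a doubling metric measure space $(K,d,\mu)$ and $p\ge1$, $\delta>0$, put
$$E_{p,\delta}(f,r)=\frac{1}{r^{p\delta}}\int_K\frac1{\mu(B(x,r))}\int_{B(x,r)}|f(x)-f(y)|^p\md\mu(y)\md\mu(x).$$
The functions $f\in L^p(K;\mu)$ with $\varlimsup_{r\downarrow0}E_{p,\delta}(f,r)<+\infty$ form the Korevaar-Schoen space $\KS^{p,\delta}(K)$. Much of the theory of this space depends on Baudoin's weak monotonicity condition $\calP(p,\delta)$ \cite[Definition 4.5]{Bau22}, which requires that
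$$\sup_{r>0}E_{p,\delta}(f,r)\le C\varliminf_{r\downarrow0}E_{p,\delta}(f,r)\quad\text{for all }f\in\KS^{p,\delta}(K).$$
Baudoin asked whether it holds on the Sierpi\'nski carpet at the critical exponent, that is, at the supremum of those $\delta$ for which $\KS^{p,\delta}(K)$ contains a non-constant function.

Using the $p$-energy of Shimizu \cite{Shi24}, Yang \cite[Theorem 2.8]{Yan23} answered this question on generalized Sierpi\'nski carpets for $p$ above the Ahlfors regular conformal dimension. Murugan and Shimizu \cite[Theorem 1.4]{MS23} treated all $p>1$ on the standard planar carpet. Very recently, Murugan \cite{Mur26} proved the discrete Poincar\'e inequality which extends the theory of \cite{MS23} to all generalized Sierpi\'nski carpets and all $p>1$. We therefore regard weak monotonicity as known in that range.

These works leave out $p=1$, the case of BV functions. There even the critical exponent was undetermined. Alonso-Ruiz, Baudoin, Chen, Rogers, Shanmugalingam and Teplyaev \cite{ABCRST3} proved that on the Sierpi\'nski carpet it is at least
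$$\dimH K-\dimtH K+1,$$
where $\dimtH$ is the topological Hausdorff dimension of \cite{BBE15}, and they conjectured equality. They obtained weak monotonicity for $p=1$ under a weak Bakry-\'Emery condition with the optimal exponent, which they left open for the carpet.

One may also ask whether the inequality ``$\sup\lesssim\varliminf$'' can be upgraded to convergence. Self-similarity can cause oscillations in $r$, see \cite{AB22}, so the natural object is an average over scales, as in the Bourgain-Brezis-Mironescu (BBM) formula. On carpets, the results known to us give two-sided bounds for the upper and lower BBM limits \cite{GYZ23,Shi24b}, and convergence along subsequences \cite{KS24}. The related uniqueness problem for self-similar $p$-energies was solved on the standard carpet in \cite{Yan26}.

In this paper we prove the following on every generalized Sierpi\'nski carpet.
\begin{enumerate}[(1)]
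\item Weak monotonicity holds at the critical exponent for every $p\in[1,+\infty)$, with a constant $C^p$ where $C$ is independent of $p$. The critical space is dense in $L^p$.
\item The critical exponent for $p=1$ equals $\dimH K-\dimtH K+1$.
\item For $p>1$, the BBM limit exists for every function in the critical space.
\end{enumerate}
An example shows that (3) is false for $p=1$. The usual ``borders included'' condition is not needed for (1)--(3).

The main tool is a pointwise bound for a function by a potential of its discrete gradient, Proposition \ref{prop_point}. Several ingredients come from earlier work. Gluing reflected copies of a crossing is an idea of Barlow and Bass \cite{BB90}, which we use in the form given by Bourdon and Kleiner \cite{BK13}. Closing the gaps between paths at smaller and smaller scales appears in \cite{BK13,MS23}. Comparing averages over neighboring cells goes back to Kusuoka and Zhou \cite{KZ92}. Murugan \cite{Mur26} also derives a contracting recursion by testing against cutoff functions of cells. His gain comes from the boundary decay of $p$-harmonic potentials and equals $2^{-j(1-1/p)}$ over $j$ scales \cite[Lemma 2.9]{Mur26}, so it disappears at $p=1$. Our gain comes from choosing a good point on a crossing, and does not depend on $p$.

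Section \ref{sec_result} contains the definitions and the three theorems. Section \ref{sec_proof} contains their proofs.

\section{Results}\label{sec_result}

Two points $v,w\in\bbZ^D$ are \emph{adjacent}, written $v\sim w$, if $v-w=\pm\mathbf{e}_j$ for a coordinate vector $\mathbf{e}_j$. Connectedness of subsets of $\bbZ^D$ refers to this relation. A \emph{small box} is a product of $D$ sets, each consisting of one integer or of two consecutive integers.

Fix integers $D\ge2$, $a\ge3$ and a set $S\subseteq\{0,\ldots,a-1\}^D$. The symmetry group $\bbG$ of the cube acts on each $\{0,\ldots,a^n-1\}^D$. It is generated by the permutations of coordinates and the reflections $\sigma_j$, which replace $x_j$ by $a^n-1-x_j$.

\begin{mydef}\label{def_carpet}
The attractor $K\subseteq[0,1]^D$ of the maps $x\mapsto(x+i)/a$, $i\in S$, is called a \emph{symmetric carpet} if the following hold.
\begin{enumerate}[(1)]
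\item (Symmetry) $S$ is invariant under $\bbG$.
\item (Connectedness) $S$ is connected and contains a point with first coordinate $0$.
\item (Non-diagonality) For every small box $B$, the set $S\cap B$ is empty or connected.
\end{enumerate}
\end{mydef}

The generalized Sierpi\'nski carpets of \cite[Subsection 2.2]{BBKT10} are the symmetric carpets $K\ne[0,1]^D$ which also contain the segment $[0,1]\times\{0\}^{D-1}$.\footnote{Condition (3) is equivalent to the non-diagonality condition of \cite{BBKT10}, see \cite{Kaj10}. The paper \cite{Yan23} takes its definition from \cite{BBKT10}, but prints the condition only for boxes with all sides of length two. We follow \cite{BBKT10}, as does \cite{Mur26}.}

Throughout, $K$ is a symmetric carpet with the Euclidean metric $d$. Put $N_*=\#S$ and $\alpha=\log N_*/\log a$, and let $\mu$ be the self-similar probability measure with equal weights. Define
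$$W_0=\{0\},\qquad W_{n+1}=aW_n+S\subseteq\bbZ^D,$$
and for $w\in W_n$ let $F_w(x)=a^{-n}(w+x)$, $x\in\R^D$, and $K_w=F_w(K)$. By the open set condition \cite{Hut81}, we have $\dimH K=\alpha$, the measure $\mu$ is $\alpha$-Ahlfors regular, $\mu(K_w)=N_*^{-n}$, and distinct cells of the same level overlap in a null set.

For $p\in[1,+\infty)$ and $u:W_n\to\R$, let
$$\calD_n(u)=\Big(\sum_{\{v,w\}\subseteq W_n,\ v\sim w}|u(v)-u(w)|^p\Big)^{1/p}.$$
For $n\ge1$, call $u$ \emph{admissible} if $u=0$ on $\{w_1=0\}$ and $u=1$ on $\{w_1=a^n-1\}$. Let $\gamma_n$ be the minimum of $\calD_n$ over admissible functions, and let $\gamma_0=1$. By Lemma \ref{lem_mult} below, we may define
$$\rho_p=\lim_{n\to+\infty}\gamma_n^{-p/n},\qquad\beta_p=\frac{\log(N_*\rho_p)}{\log a},\qquad\calF_p=\KS^{p,\beta_p/p}(K).$$

\begin{mythm}\label{thm_main}
There is a constant $C$, depending only on $D$ and $a$, such that for every $p\in[1,+\infty)$ and every $f\in L^p(K;\mu)$,
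$$\sup_{r>0}E_{p,\beta_p/p}(f,r)\le C^p\varliminf_{r\downarrow0}E_{p,\beta_p/p}(f,r).$$
The space $\calF_p$ is dense in $L^p(K;\mu)$, and $\KS^{p,\delta}(K)$ contains only constants for $\delta>\beta_p/p$.
\end{mythm}

Thus $\beta_p/p$ is the critical exponent. In particular, $\beta_p$ agrees with the parameter of \cite{Shi24,Yan23} in the range treated there.

Following \cite{BBE15}, $\dimtH K$ is the infimum of those $s$ for which $K$ has a basis of open sets $U$ with $\dimH\partial U\le s-1$.

\begin{mythm}\label{thm_exp}
We have $\beta_1=\dimH K-\dimtH K+1$.
\end{mythm}

\begin{myrmk}
Let $p=1$. For the standard Sierpi\'nski carpet, $W_n$ contains $2^n$ full rows and its middle column has $2^n$ points. Hence $\gamma_n=2^n$ and $\beta_1=\log4/\log3$. For the Menger sponge, the same count gives $\gamma_n=4^n$ and $\beta_1=\log5/\log3$.

The conjecture of \cite{ABCRST3} is stated on the unbounded carpet $\bigcup_n3^nK$. A function with finite energy there for some $\delta>\beta_1$ has finite energy on each $3^nK$, so it is constant. Together with the lower bound of \cite{ABCRST3}, this proves the conjectured equality in that form too.
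\end{myrmk}

For the last theorem we also consider the normalization
$$A_p(f,r)=\frac1{r^{\alpha+\beta_p}}\int_K\int_{B(x,r)}|f(x)-f(y)|^p\md\mu(y)\md\mu(x),$$
which is comparable to $E_{p,\beta_p/p}(f,r)$ for $r\le1$.

\begin{mythm}\label{thm_lim}
\begin{enumerate}[(1)]
\item Let $p\in(1,+\infty)$ and $f\in\calF_p$, and let $J$ be either $E_{p,\beta_p/p}$ or $A_p$. Then
$$\lim_{L\to+\infty}\frac1L\sum_{l=0}^{L-1}J(f,ra^{-l})$$
exists for every $r\in(0,1]$. Moreover, the limit
\begin{equation}\label{eqn_BBM}
\lim_{\beta\uparrow\beta_p}(\beta_p-\beta)\int_K\int_K\frac{|f(x)-f(y)|^p}{d(x,y)^{\alpha+\beta}}\md\mu(y)\md\mu(x)
\end{equation}
exists and is comparable to $\sup_{r>0}E_{p,\beta_p/p}(f,r)$.
\item For $p=1$, there are a planar generalized Sierpi\'nski carpet and an indicator function $f\in\calF_1$ for which the limit (\ref{eqn_BBM}) does not exist.
\end{enumerate}
\end{mythm}

We do not know whether, for $p>1$, the sequence $J(f,ra^{-l})$ always converges without averaging.

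\section{Proofs}\label{sec_proof}

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $D$ and $a$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The norm of $L^p(K;\mu)$ is $\mynorm{\cdot}_p$, and the $\ell^p$-norm for counting measure is $|\cdot|_p$.

For $w\in W_k$ and $x\in W_m$, write $wx=a^mw+x\in W_{k+m}$ and $[wx]_k=w$. For a function $g$ on $W_{k+m}$, define $g_w$ on $W_m$ by $g_w(x)=g(wx)$. For $w\in W_n$ and $u:W_n\to\R$, put
$$\Gamma(w)=\{v\in W_n:|v-w|_\infty\le1\},\qquad\nabla u(w)=\max_{v\in W_n,\,v\sim w}|u(v)-u(w)|,$$
with $\nabla u=0$ if $n=0$. Then $|\nabla u|_p\asymp\calD_n(u)$ and $\nabla(u_w)\le(\nabla u)_w$. If $\Pi\subseteq W_n$ is connected, then
\begin{equation}\label{eqn_path}
|u(x)-u(y)|\le\sum_\Pi\nabla u\quad\text{for all }x,y\in\Pi.
\end{equation}
A \emph{net} is a connected $\bbG$-invariant subset of $W_n$ which contains a point with first coordinate $0$. On a net, each coordinate takes all the values $0,\ldots,a^n-1$.

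\subsection{Proof of Theorem \ref{thm_main}}

We begin with four lemmas. They are variants of known facts, see \cite{BB90,BK13,Kaj10} and \cite[Section 2]{Mur26}. We prove them because we need the case $p=1$ and uniform constants.

The first lemma describes the graphs.

\begin{mylem}\label{lem_geo}
If $\Pi'\subseteq W_k$ is connected and $\Pi\subseteq W_m$ is a net, then $\Pi'\Pi=\{wx:w\in\Pi',x\in\Pi\}$ is connected. Each $W_n$ is a net, and for $u:W_n\to\R$,
\begin{equation}\label{eqn_osc}
\Big(\sum_{w\in W_n}\max_{v\in\Gamma(w)}|u(v)-u(w)|^p\Big)^{1/p}\lesssim\calD_n(u).
\end{equation}
\end{mylem}

\begin{proof}
If $v=w+\mathbf{e}_j$, take $x\in\Pi$ with $x_j=a^m-1$. Then $wx\sim v(\sigma_jx)$. This proves the first claim, and the second follows by induction.

Next we show by induction that $W_n\cap B$ is empty or connected for every small box $B$. The set $B'=\{\lfloor x/a\rfloor:x\in B\}$ is a small box, and so is $B_w=\{i\in\{0,\ldots,a-1\}^D:aw+i\in B\}$ for $w\in B'$. If $w,w+\mathbf{e}_j\in B'$, then $B_w\subseteq\{i_j=a-1\}$ and $B_{w+\mathbf{e}_j}=\sigma_jB_w$. So the sets $aw+(S\cap B_w)$, $w\in B'$, are either all empty or all non-empty and connected. In the latter case, those with adjacent indices contain adjacent points. Their union over $w\in W_{n-1}\cap B'$ is $W_n\cap B$, which completes the induction.

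It follows that $\Gamma(w)$ is connected. By (\ref{eqn_path}), the maximum in (\ref{eqn_osc}) is at most $\sum_{\Gamma(w)}\nabla u$, and (\ref{eqn_osc}) follows.
\end{proof}

The second lemma produces nets of small weight.

\begin{mylem}\label{lem_net}
For every $g:W_m\to[0,+\infty)$, there is a net $\Pi$ with $\sum_\Pi g\lesssim|g|_p/\gamma_m$.
\end{mylem}

\begin{proof}
We may assume $m\ge1$. Let $\bar g=\sum_{\sigma\in\bbG}g\circ\sigma$, and give the edge $\{x,y\}$ the length $\bar g(x)+\bar g(y)$. Let $u$ be the resulting distance from $\{x_1=0\}$. Let $\pi$ be a shortest path from $\{x_1=0\}$ to $\{x_1=a^m-1\}$, and let $\ell$ be its length. If $\ell>0$, then $\min\{u/\ell,1\}$ is admissible. So in all cases $\ell\gamma_m\le\calD_m(u)\lesssim|g|_p$. The set $\Pi=\bigcup_{\sigma\in\bbG}\sigma\pi$ satisfies $\sum_\Pi g\le\sum_\pi\bar g\le\ell$.

It remains to see that $\Pi$ is connected. Along $\pi$, the integer $x_1-x_j$ passes from a non-positive to a non-negative value in steps of size at most one. Hence $\pi$ contains a fixed point of the transposition $(1\,j)$. It also contains a point $x$ with $x_1=\lfloor(a^m-1)/2\rfloor$, which is equal or adjacent to $\sigma_1x$. Thus $\pi\cup\sigma\pi$ is connected for $\sigma=\sigma_1,(1\,2),\ldots,(1\,D)$. These involutions generate $\bbG$, so $\Pi$ is connected.
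\end{proof}

The third lemma interpolates from one level to a finer one. For $u:W_k\to\R$, define a continuous function $\widehat u$ on $\bigcup_{w\in W_k}(w+[0,1]^D)$ as follows. At a lattice point $z$, it is the mean of $u(w)$ over those $w\in W_k$ with $z\in w+[0,1]^D$. On each cube, it is affine in each variable separately.

\begin{mylem}\label{lem_int}
For $m\ge1$, there is a map $H_m:W_m\to[0,1]^D$, each of whose components $h$ satisfies $\calD_m(h)=\gamma_m$, with the following property. For $u:W_k\to\R$, put
$$P_mu(wx)=\widehat u(w+H_m(x)),\qquad w\in W_k,\ x\in W_m,$$
and $P_0u=u$. Then $P_mu(wx)$ is a convex combination of the values of $u$ on $\Gamma(w)$, and
$$\calD_{k+m}(P_mu)\lesssim\gamma_m\calD_k(u).$$
If $u$ is admissible, then so is $P_mu$.
\end{mylem}

\begin{proof}
By truncating and averaging, we find a minimizer for $\gamma_m$ with values in $[0,1]$ which is invariant under $\sigma_2,\ldots,\sigma_D$. Let the $j$-th component of $H_m$ be this minimizer composed with $(1\,j)$. Then $w+H_m(x)$ takes the same value at both ends of any edge between two different blocks $wW_m$. Such edges contribute nothing to $\calD_{k+m}(P_mu)$.

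On $w+[0,1]^D$, the values of $\widehat u$ are convex combinations of the values of $u$ on $\Gamma(w)$, and its partial derivatives are bounded by $2\max_{v\in\Gamma(w)}|u(v)-u(w)|$. The energy bound now follows from (\ref{eqn_osc}). If $u$ is admissible, then $\widehat u=0$ on $\{z_1=0\}$ and $\widehat u=1$ on $\{z_1=a^k\}$, so $P_mu$ is admissible.
\end{proof}

The fourth lemma gives the scaling factor.

\begin{mylem}\label{lem_mult}
The limit $\tau=\lim_n\gamma_n^{-1/n}$ exists, and $\gamma_n\asymp\tau^{-n}$, $\tau\asymp1$, $N_*^{1/p}\tau\ge a$.
\end{mylem}

\begin{proof}
Let $k,m\ge1$. Lemma \ref{lem_int} gives $\gamma_{k+m}\lesssim\gamma_k\gamma_m$. For the converse, let $g=\nabla h$, where $h$ is a minimizer for $\gamma_{k+m}$. By Lemma \ref{lem_net}, choose a net $\Pi'\subseteq W_k$ for the weight $w\mapsto|g_w|_p$, and then a net $\Pi\subseteq W_m$ for the weight $\sum_{w\in\Pi'}g_w$. The connected set $\Pi'\Pi$ meets both faces, so
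$$1\le\sum_{\Pi'\Pi}g\lesssim\frac1{\gamma_m}\sum_{w\in\Pi'}|g_w|_p\lesssim\frac{\gamma_{k+m}}{\gamma_k\gamma_m}.$$
By Fekete's lemma, $\tau$ exists and $\gamma_n\asymp\tau^{-n}$. Since $1/N_*\le\gamma_1\le DN_*$, we have $\tau\asymp1$. The admissible function $x_1/(a^n-1)$ gives $\gamma_n\lesssim N_*^{n/p}a^{-n}$, which proves the last claim.
\end{proof}

From now on $\delta=\beta_p/p$, so that $\rho_p=\tau^p$ and $3\le a^\delta=N_*^{1/p}\tau\lesssim1$. For $j\le m$ and $w\in W_j$, define the cutoff function $\phi_w=P_{m-j}\one_{\Gamma(w)}:W_m\to[0,1]$. It satisfies
\begin{equation}\label{eqn_cut}
\phi_w=1\text{ on }wW_{m-j},\qquad\phi_w=0\text{ on }vW_{m-j}\text{ if }|v-w|_\infty\ge3,\qquad|\nabla\phi_w|_p\lesssim\tau^{j-m}.
\end{equation}

The theorem will follow from four propositions. They are organized around the potential
$$I_mg(x)=\sum_{j=0}^m2^j\tau^{m-j}\,|g_{[x]_j}|_p,\qquad x\in W_m,$$
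of a function $g:W_m\to[0,+\infty)$. It is monotone in $g$, and $I_mg\ge\tau^m|g|_p$. By Minkowski's inequality,
\begin{equation}\label{eqn_Imean}
\Big(N_*^{-m}\sum_{x\in W_m}I_mg(x)^p\Big)^{1/p}\le\sum_{j=0}^m2^j\tau^{m-j}N_*^{-j/p}|g|_p\le3\tau^m|g|_p.
\end{equation}

A net may occupy a very small part of $W_m$, so (\ref{eqn_Imean}) says little about the potential on it. The first proposition shows that a net of small weight can nevertheless be chosen to contain a point of small potential.

\begin{myprop}\label{prop_good}
There is $C_1=C_1(D,a)$ such that for every $g:W_m\to[0,+\infty)$, there are a net $\Pi$ and a point $z\in\Pi$ with
$$\sum_\Pi g+I_mg(z)\le C_1\tau^m|g|_p.$$
\end{myprop}

\begin{proof}
Consider the weight
$$g^*=g+\sum_{j=2}^m\Big(\frac2a\Big)^j\tau^{m-j}\sum_{w\in W_j}|g_w|_p\nabla\phi_w.$$
For fixed $j$, at most $7^D$ of the functions $\nabla\phi_w$ are non-zero at a given point. By (\ref{eqn_cut}), the inner sum therefore has $\ell^p$-norm $\lesssim\tau^{j-m}|g|_p$. Since $a\ge3$, we get $|g^*|_p\lesssim|g|_p$. Lemma \ref{lem_net} gives a net $\Pi$ with $\sum_\Pi g^*\lesssim\tau^m|g|_p$.

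Let $\Pi_j=\{[x]_j:x\in\Pi\}$. If $j\ge2$ and $w\in\Pi_j$, then $\phi_w$ takes the value $1$ on $\Pi$. It also takes the value $0$ on $\Pi$, because $\Pi$ meets two opposite faces and $a^j\ge9$. Hence $\sum_\Pi\nabla\phi_w\ge1$ by (\ref{eqn_path}), and so
\begin{equation}\label{eqn_hit}
\sum_\Pi g+\sum_{j=0}^m\Big(\frac2a\Big)^j\tau^{m-j}\sum_{w\in\Pi_j}|g_w|_p\lesssim\tau^m|g|_p.
\end{equation}
Here the terms $j=0,1$ are bounded directly, using $\#W_1=N_*$ and $\tau\asymp1$.

For each $t\in\{0,\ldots,a^m-1\}$, pick $z^t\in\Pi$ with first coordinate $t$. A block $wW_{m-j}$ contains at most $a^{m-j}$ of these points. Therefore $a^{-m}\sum_tI_mg(z^t)$ is at most the double sum in (\ref{eqn_hit}), and one of the points $z^t$ has the required property.
\end{proof}

The second proposition is the key estimate.

\begin{myprop}\label{prop_point}
If $u:W_n\to\R$ and $g\ge\nabla u$, then for all $x,y\in W_n$,
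$$|u(x)-u(y)|\lesssim I_ng(x)+I_ng(y).$$
\end{myprop}

\begin{proof}
Let $\Phi_n$ be the best constant at level $n$. Applying (\ref{eqn_path}) to $W_n$ gives $\Phi_n\le(N_*/\tau)^n$. Let $k$ be the least integer with $(1+4C_1)2^{-k}\le1/2$. It suffices to prove that
\begin{equation}\label{eqn_rec}
\Phi_{k+m}\le\tfrac12\Phi_m+2C_1(N_*/\tau)^k\quad\text{for all }m\ge0.
\end{equation}

Let $n=k+m$, and write $x=vx'$, $y=wy'$ with $v,w\in W_k$. Put $\Theta=I_ng(x)+I_ng(y)$. The definition of the potential gives $\tau^n|g|_p\le\Theta$ and
$$\tau^m(|g_v|_p+|g_w|_p)\le I_mg_v(x')+I_mg_w(y')\le2^{-k}\Theta.$$
On $W_m$, consider the weight
$$\bar g=g_v+g_w+\veps\sum_{s\in W_k}g_s,\qquad\veps=\Big(\frac{\tau}{2N_*}\Big)^k.$$
Then $\tau^m|\bar g|_p\le2^{-k}\Theta+\veps N_*^k\tau^m|g|_p\le2\cdot2^{-k}\Theta$. By Proposition \ref{prop_good}, there are a net $\Pi\subseteq W_m$ and $z\in\Pi$ with
$$\sum_\Pi\bar g+I_m\bar g(z)\le2C_12^{-k}\Theta.$$
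The connected set $W_k\Pi$ contains $vz$ and $wz$, so
$$|u(vz)-u(wz)|\le\sum_{W_k\Pi}g\le\frac1\veps\sum_\Pi\bar g\le2C_1(N_*/\tau)^k\Theta.$$
Now apply the inequality at level $m$ to $u_v$ and $u_w$. Since $g_v,g_w\le\bar g$,
\begin{align*}
|u(x)-u(vz)|+|u(y)-u(wz)|&\le\Phi_m\big(I_mg_v(x')+I_mg_w(y')+2I_m\bar g(z)\big)\\
&\le\Phi_m(1+4C_1)2^{-k}\Theta\le\tfrac12\Phi_m\Theta.
\end{align*}
Adding the last two estimates gives (\ref{eqn_rec}).
\end{proof}

We now pass to $K$. We identify a function on $W_n$ with the step function on $K$ which takes the corresponding values on the cells $K_w$. For $f\in L^p(K;\mu)$ and $w\in W_n$, let $M_nf(w)$ be the mean of $f$ over $K_w$. Put
$$e_n(f)=\tau^n\calD_n(M_nf),\qquad e(f)=\sup_{n\ge0}e_n(f),\qquad o_n(f)=a^{n\delta}\mynorm{f-M_nf}_p.$$
The third proposition contains the discrete weak monotonicity and the Poincar\'e inequality.

\begin{myprop}\label{prop_WM}
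For all $f\in L^p(K;\mu)$ and $n,m\ge0$,
\begin{equation}\label{eqn_WM}
e_n(f)\lesssim e_{n+m}(f),\qquad a^{n\delta}\mynorm{M_{n+m}f-M_nf}_p\lesssim e_{n+m}(f).
\end{equation}
In particular, $o_n(f)\lesssim e(f)\lesssim\varliminf_le_l(f)$.
\end{myprop}

\begin{proof}
Let $u=M_{n+m}f$ and $g=\nabla u$. For $w\in W_n$, the mean of $u_w$ is $M_nf(w)$. Apply Proposition \ref{prop_point} to $u_w$ and average over $y$. By (\ref{eqn_Imean}),
\begin{equation}\label{eqn_mean}
|u(wx)-M_nf(w)|\lesssim I_mg_w(x)+\tau^m|g_w|_p\le2I_mg_w(x).
\end{equation}
Using (\ref{eqn_Imean}) again, we get $\mynorm{u-M_nf}_p\lesssim N_*^{-n/p}\tau^m|g|_p\asymp a^{-n\delta}e_{n+m}(f)$.

For $v\sim w$ in $W_n$, let $\Pi$ and $z$ be given by Proposition \ref{prop_good} for $g_v+g_w$. Since $\{v,w\}\Pi$ is connected, (\ref{eqn_path}) and (\ref{eqn_mean}) give
$$|M_nf(v)-M_nf(w)|\lesssim I_mg_v(z)+\sum_\Pi(g_v+g_w)+I_mg_w(z)\lesssim\tau^m(|g_v|_p+|g_w|_p).$$
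Taking the $\ell^p$-norm over the edges gives $e_n(f)\lesssim e_{n+m}(f)$. The last claim follows because $M_lf\to f$ in $L^p$.
\end{proof}

The fourth proposition supplies functions of finite energy.

\begin{myprop}\label{prop_R}
There is a Borel map $H:K\to[0,1]^D$ such that the operators $R_k$ defined by
$$R_kf(F_w(x))=\widehat{M_kf}(w+H(x)),\qquad w\in W_k,\ \mu\text{-a.e. }x\in K,$$
satisfy $e(R_kf)\lesssim e_k(f)$ and $\mynorm{R_kf-f}_p\lesssim a^{-k\delta}e(f)$. If $f\in C(K)$, then $R_kf\to f$ in $L^\infty(K;\mu)$.
\end{myprop}

\begin{proof}
Each component $h$ of $H_m$ has $e_m(h)\asymp1$. By (\ref{eqn_WM}), $\mynorm{h-M_nh}_p\lesssim a^{-n\delta}$ for $n\le m$, and the left side vanishes for $n>m$. Hence $\{H_m\}$ is totally bounded in $L^p$. Let $H$ be the limit of a subsequence. Along this subsequence, $P_mM_kf\to R_kf$ in $L^p$. For $n\le k+m$, (\ref{eqn_WM}) and Lemma \ref{lem_int} give
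$$e_n(P_mM_kf)\lesssim e_{k+m}(P_mM_kf)\lesssim e_k(f).$$
Since $e_n$ is continuous on $L^p$, we get $e(R_kf)\lesssim e_k(f)$.

On $K_w$, the values of $R_kf$ are convex combinations of $M_kf(v)$, $v\in\Gamma(w)$. This proves the last claim. By (\ref{eqn_osc}), it also gives $\mynorm{R_kf-M_kf}_p\lesssim a^{-k\delta}e_k(f)$. Together with $o_k(f)\lesssim e(f)$, this proves the remaining bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $a^{-n-1}<r\le a^{-n}$ with $n\ge0$. A ball of radius $r$ centered in $K_w$ meets only cells $K_v$ with $v\in\Gamma(w)$. By Ahlfors regularity,
$$E_{p,\delta}(f,r)^{1/p}\lesssim a^{n\delta}\Big(N_*^n\sum_{w\in W_n}\sum_{v\in\Gamma(w)}\int_{K_w}\int_{K_v}|f(x)-f(y)|^p\md\mu(y)\md\mu(x)\Big)^{1/p}.$$
Writing $f=(f-M_nf)+M_nf$ and using (\ref{eqn_osc}), we see that the right side is $\lesssim o_n(f)+e_n(f)$. For $r>1$, we have $E_{p,\delta}(f,r)^{1/p}\lesssim o_0(f)$.

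Next let $c=2\sqrt D$ and $ca^{-n}<r\le ca^{-n+1}$ with $n\ge1$. If $v\sim w$ in $W_n$, then $K_v\subseteq B(x,r)$ for all $x\in K_w$, and by Jensen's inequality,
$$|M_nf(v)-M_nf(w)|^p\le N_*^{2n}\int_{K_w}\int_{K_v}|f(x)-f(y)|^p\md\mu(y)\md\mu(x).$$
Summing over the edges gives $e_n(f)\lesssim E_{p,\delta}(f,r)^{1/p}$. With Proposition \ref{prop_WM}, we conclude that
\begin{equation}\label{eqn_equiv}
\sup_{r>0}E_{p,\delta}(f,r)^{1/p}\lesssim e(f)\lesssim\varliminf_{n\to+\infty}e_n(f)\lesssim\varliminf_{r\downarrow0}E_{p,\delta}(f,r)^{1/p}.
\end{equation}
This is the required inequality. It also shows that $\calF_p=\{f\in L^p:e(f)<+\infty\}$, which is dense by Proposition \ref{prop_R}. Finally, if $f\in\KS^{p,\delta'}(K)$ with $\delta'>\delta$, then the right side of (\ref{eqn_equiv}) vanishes, so $f$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm_exp}}

Let $p=1$ and write $\tau=a^{-\zeta}$, so that $\beta_1=\alpha-\zeta$. Since $\gamma_n\ge1$, we have $\zeta\ge0$. We must show that $\dimtH K=1+\zeta$, and we prove the two bounds separately.

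The set $K$ is connected, being the decreasing intersection of the connected compact sets $\bigcup_{w\in W_n}F_w([0,1]^D)$. It is symmetric and meets the faces of the cube, so $K_v\cap K_w\ne\emptyset$ whenever $v\sim w$.

\begin{myprop}\label{prop_low}
If $U$ is open in $K$, non-empty and not dense, then $\dimH\partial U\ge\zeta$.
\end{myprop}

\begin{proof}
Since $\partial U\ne\emptyset$, we may assume $\zeta>0$. Cover the compact set $\partial U$ by finitely many balls $B_i$ centered on $\partial U$, of radii $a^{-j_i}$, and fix $n\ge\max_ij_i$. Each $B_i$ meets at most $3^D$ cells $K_w$ of level $j_i$. Let $\phi:W_n\to[0,1]$ be the maximum of the cutoff functions $\phi_w$ over all $i$ and all these cells. Put
$$X=\{x\in W_n:K_x\subseteq U\},\qquad u=\max\{\one_X,\phi\}.$$
Suppose that $x\in X$, $y\notin X$ and $x\sim y$. The connected set $K_y$ meets both $U$ and its complement, so it meets $\partial U$. Hence $\phi(y)=1$ and $u(x)=u(y)$. On every other edge, $\one_X$ is constant. By (\ref{eqn_cut}),
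$$e_n(u)\le\tau^n\calD_n(\phi)\lesssim\sum_ia^{-j_i\zeta}.$$
Fix one cell contained in $U$ and one contained in $K\setminus\overline U$. If all $j_i$ are large, then $u=1$ on the first and $u=0$ on the second. So $\mynorm{u-M_0u}_1$ is bounded below by a positive number independent of the cover. By (\ref{eqn_WM}), the same is true of $\sum_ia^{-j_i\zeta}$. Thus $\partial U$ has positive $\zeta$-dimensional Hausdorff measure.
\end{proof}

\begin{myprop}\label{prop_up}
For all $x\in K$ and $r,\veps>0$, there is a set $U$, open in $K$, with $x\in U\subseteq B(x,2r)$ and $\dimH\partial U\le\zeta+\veps$.
\end{myprop}

\begin{proof}
By Lemma \ref{lem_int}, we can fix $m\ge1$ such that $\calD_{n+m}(P_mu)\le a^{m(\zeta+\veps)}\calD_n(u)$ for all $n$ and $u$. Let $k$ be large and put $n_j=k+jm$. We define functions $u^j:W_{n_j}\to\{0,1\}$. Let $u^0$ be the indicator of $\{w:K_w\cap B(x,r)\ne\emptyset\}$. For $0\le u\le1$ we have the coarea formula $\calD_n(u)=\int_0^1\calD_n(\one_{\{u>t\}})\md t$. So we can choose $t_j\in(0,1)$ such that $u^{j+1}=\one_{\{P_mu^j>t_j\}}$ satisfies
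$$\calD_{n_{j+1}}(u^{j+1})\le a^{m(\zeta+\veps)}\calD_{n_j}(u^j).$$

Call $w\in W_{n_j}$ \emph{settled} if $u^j$ is constant on $\Gamma(w)$. In that case $u^{j+1}=u^j(w)$ on $wW_m$. Let $Z_j$ be the union of the unsettled cells of level $n_j$. By (\ref{eqn_osc}), their number is $\lesssim a^{jm(\zeta+\veps)}\calD_k(u^0)$.

If $w'\in W_{n_{j+1}}$ is unsettled, take $v'\in\Gamma(w')$ with $u^{j+1}(v')\ne u^{j+1}(w')$. Their ancestors $v,w\in W_{n_j}$ satisfy $v\in\Gamma(w)$, so they cannot both be settled. Hence every point of $Z_{j+1}$ is within distance $2\sqrt Da^{-n_j}$ of $Z_j$. The compact sets
$$Y_j=\{y\in K:d(y,Z_j)\le4\sqrt Da^{-n_j}\}$$
therefore decrease. By the count of unsettled cells, $Y=\bigcap_jY_j$ satisfies $\dimH Y\le\zeta+\veps$.

For $y\in K\setminus Y_j$, all cells of level $n_j$ containing $y$ are settled, so $u^j$ has a common value $\chi(y)$ on them. This value does not change when $j$ increases. These cells cover a neighborhood of $y$, so $\chi$ is locally constant on $K\setminus Y$. Thus $U=\{y\in K\setminus Y:\chi(y)=1\}$ is open and $\partial U\subseteq Y$. Finally, $|d(x,y)-r|\le6\sqrt Da^{-k}$ for $y\in Y_0$. For large $k$, this gives $x\in U\subseteq B(x,2r)$.
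\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exp}]
Every basis of $K$ contains a non-empty set which is not dense. So Proposition \ref{prop_low} gives $\dimtH K\ge1+\zeta$. Proposition \ref{prop_up} gives the opposite inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm_lim}}

Let $p>1$. In this subsection, constants denoted by $C$ may also depend on $p$. The plan is to approximate $f$, at every small scale, by a function whose rescaled pieces lie in one finite-dimensional space. On that space, a convergent subsequence of averages converges uniformly, and this controls all scales at once.

Fix a free ultrafilter on the positive integers. For a bounded sequence $(s_l)_{l\ge0}$, let $\LIM_ls_l$ be the limit of $\frac1L\sum_{l<L}s_l$ along this ultrafilter. This functional is linear, positive and shift invariant. Averaging over scales as in \cite{KZ92}, we define
$$[f]=\big(\LIM_lo_l(f)^p\big)^{1/p},\qquad f\in\calF_p.$$

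\begin{mylem}\label{lem_norm}
The seminorm $[\cdot]$ is equivalent to $e(\cdot)$. It makes $\calF_p/\R$ a uniformly convex and uniformly smooth Banach space, and it is lower semicontinuous on $\calF_p$ for $L^p$-convergence. For $f\in\calF_p$ and $n\ge0$,
\begin{equation}\label{eqn_ss}
[f]^p=\rho_p^n\sum_{w\in W_n}[f\circ F_w]^p.
\end{equation}
\end{mylem}

\begin{proof}
We have $f\circ F_w\in\calF_p$, because $e_l(f\circ F_w)\le\tau^{-n}e_{n+l}(f)$. The identity $o_{n+l}(f)^p=\rho_p^n\sum_wo_l(f\circ F_w)^p$ gives (\ref{eqn_ss}). Proposition \ref{prop_WM} gives $[f]\lesssim e(f)$.

For the converse bound, let $b=\#\{i\in S:i_1=0\}$. For $0\le j<n$, exactly $b^n$ points of $W_n$ have first coordinate $a^j-1$. The admissible function $\frac1n\sum_{j<n}\one_{\{x_1\ge a^j\}}$ thus shows that $\gamma_n^p\le n^{1-p}b^n$. Since $p>1$ and $\gamma_n\asymp\tau^{-n}$, this forces $b\rho_p>1$. Two adjacent blocks $vW_1$, $wW_1$ are joined by exactly $b$ edges, so
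$$(b\rho_p)^{1/p}e_l(f)=e_{l+1}(M_lf)\le e_{l+1}(f)+e_{l+1}(f-M_lf)\le e_{l+1}(f)+Co_l(f).$$
Minkowski's inequality and shift invariance give
$$\big((b\rho_p)^{1/p}-1\big)\big(\LIM_le_l(f)^p\big)^{1/p}\le C[f].$$
By Proposition \ref{prop_WM}, $e(f)\le C[f]$.

Completeness follows from $o_0\lesssim e$ and the lower semicontinuity of $e$ on $L^p$. Each seminorm $(\frac1L\sum_{l<L}o_l(\cdot)^p)^{1/p}$ is an $L^p$-norm composed with a linear map. Hence $[\cdot]$ satisfies Clarkson's inequalities, and it is uniformly convex and uniformly smooth. In particular, $\calF_p/\R$ is reflexive. A bounded sequence which converges in $L^p$ therefore converges weakly in $\calF_p/\R$ to the same limit. This gives the lower semicontinuity.
\end{proof}

Let $V_M$ be the span of the functions $\one_{K_v}\cdot(q\circ H\circ F_v^{-1})$, where $v\in W_j$, $j\le M$, and $q$ is a polynomial which is affine in each variable. This space is finite-dimensional. Fix $f\in\calF_p$ with $[f]=1$, and let $\calK_{n,M}$ be the convex hull of $\{R_kf:n\le k\le n+M\}$. By the definition of $R_k$,
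\begin{equation}\label{eqn_piece}
g\circ F_w\in V_M\cap\calF_p\quad\text{for all }g\in\calK_{n,M},\ w\in W_n.
\end{equation}

In the next proposition, it is essential that $M$ does not depend on $n$. The proof uses a descent step of Frank-Wolfe type \cite{FW56}.

\begin{myprop}\label{prop_app}
For every $\veps>0$, there are $M$ and functions $g_n\in\calK_{n,M}$ such that $\varlimsup_n[g_n-f]\le\veps$.
\end{myprop}

\begin{proof}
Fix $M$ and $\eta\in(0,1)$. There is a constant $C_{M,\eta}$ such that
$$(1-\eta)[y]\le[y+u]+C_{M,\eta}\mynorm{u}_p\quad\text{for all }y\in V_M\cap\calF_p,\ u\in\calF_p.$$
Otherwise there would be $y_j\in V_M\cap\calF_p$ of mean zero and $u_j\in\calF_p$ with $[y_j]=1$, $\mynorm{u_j}_p\to0$ and $[y_j+u_j]\le1-\eta$. A subsequence of $(y_j)$ would converge to some $y$ with $[y]=1$, contradicting lower semicontinuity. Apply this inequality on each cell of level $n$. By (\ref{eqn_ss}), (\ref{eqn_piece}) and Minkowski's inequality,
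\begin{equation}\label{eqn_lsc}
(1-\eta)[g]\le[g+u]+C_{M,\eta}a^{n\delta}\mynorm{u}_p
\end{equation}
for every $n$, every scalar multiple $g$ of an element of $\calK_{n,M}$, and every $u\in\calF_p$.

Put
$$\Lambda=\max\Big\{1,\sup_k[R_kf]\Big\}<+\infty,\qquad\lambda_M=\max\Big\{1,\sup_n\min_{g\in\calK_{n,M}}[g]\Big\}.$$
The numbers $\lambda_M$ decrease to some $\lambda\ge1$. We claim that $\lambda=1$. By uniform smoothness, there is a function $\kappa\ge0$ with $\kappa(t)\to0$ as $t\downarrow0$ such that
$$[g+tz]+[g-tz]\le2[g]+t\kappa(t)\quad\text{whenever }1\le[g]\le\Lambda,\ [z]\le2\Lambda.$$

Let $t\in(0,1)$ and $M'\ge M$, and let $g$ minimize $[\cdot]$ on $\calK_{n,M}$. Put $u=R_{n+M'}f-f$ and $z=R_{n+M'}f-g$. Then $g+tz\in\calK_{n,M'}$, and $a^{n\delta}\mynorm{u}_p\le Ca^{-M'\delta}$ by Proposition \ref{prop_R}. Since $g-tz=(1+t)g-tu-tf$, inequality (\ref{eqn_lsc}) gives
$$[g-tz]\ge(1+t)[g]-t-2\eta\Lambda-CC_{M,\eta}a^{-M'\delta}.$$
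If $[g]\ge1$, it follows that
$$[g+tz]\le(1-t)\lambda_M+t+t\kappa(t)+2\eta\Lambda+CC_{M,\eta}a^{-M'\delta}.$$
The right side is at least $1$, so it bounds $\min_{\calK_{n,M'}}[\cdot]$ also when $[g]<1$. It is independent of $n$, so it bounds $\lambda_{M'}$. Let $M'\to+\infty$, then $\eta\downarrow0$, then $M\to+\infty$. We obtain $\lambda\le(1-t)\lambda+t+t\kappa(t)$, that is, $\lambda\le1+\kappa(t)$. Hence $\lambda=1$.

Now let $g_n$ minimize $[\cdot]$ on $\calK_{n,M}$. Then $[g_n]\le\lambda_M$. Also $g_n\to f$ in $L^p$, so $\varliminf_n[(g_n+f)/2]\ge1$. If $\lambda_M$ is close enough to $1$, uniform convexity gives $\varlimsup_n[g_n-f]\le\veps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lim} (1)]
We may assume $[f]=1$. Fix $r\in(0,1]$, and put $Q_l(g)=J(g,ra^{-l})$ and $Q_*(g)=\LIM_lQ_l(g)$. By (\ref{eqn_equiv}) and Lemma \ref{lem_norm}, $Q_l^{1/p}$ and $Q_*^{1/p}$ are seminorms bounded by $C[\cdot]$. Let $\veps\in(0,1)$, and take $M$ and $g_n$ from Proposition \ref{prop_app}.

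For $w\in W_n$, let $\omega(w)=\Gamma(w)-w\subseteq\{-1,0,1\}^D$. There are finitely many such sets $\omega$. Equip $K^\omega=\bigcup_{v\in\omega}(v+K)$ with the sum of the translates of $\mu$. For a function $y$ on $K^\omega$, define $Q_l^\omega(y)$ by the formula for $J(y,ra^{-l})$, with the outer integral over $K$ and with balls taken in $K^\omega$. Regard $g\circ F_w$ as a function on $K^{\omega(w)}$. Since $r\le1$, a change of variables gives
\begin{equation}\label{eqn_loc}
Q_{n+l}(g)=\rho_p^n\sum_{w\in W_n}Q_l^{\omega(w)}(g\circ F_w).
\end{equation}
Let $\osc(y)=\inf_{c\in\R}\mynorm{y-c}_{L^p(K^\omega)}$. Taking $c=M_ng(w)$ and using (\ref{eqn_osc}), we get
\begin{equation}\label{eqn_sumosc}
\rho_p^n\sum_{w\in W_n}\osc(g\circ F_w)^p\le C\big(o_n(g)+e_n(g)\big)^p\le C[g]^p.
\end{equation}

Let $Y^\omega$ be the space of functions $y$ on $K^\omega$ such that $y(v+\cdot)\in V_M$ for all $v\in\omega$ and $\sup_lQ^\omega_l(y)<+\infty$. By (\ref{eqn_piece}) and (\ref{eqn_loc}), $g_n\circ F_w\in Y^{\omega(w)}$ for all $w\in W_n$. The space $Y^\omega$ is finite-dimensional, so the seminorm $\sup_l(Q_l^\omega)^{1/p}$ is bounded on it by a multiple of $\osc$. Hence the averages $\frac1L\sum_{l<L}Q_l^\omega$ are equicontinuous on the compact unit sphere of $(Y^\omega/\R,\osc)$, and they converge uniformly there along the ultrafilter. So there is one integer $L$ such that
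$$\Big|\frac1L\sum_{l<L}Q_l^\omega(y)-\LIM_lQ_l^\omega(y)\Big|\le\veps\osc(y)^p\quad\text{for all }\omega\text{ and all }y\in Y^\omega.$$
By (\ref{eqn_loc}), (\ref{eqn_sumosc}) and shift invariance, $|\frac1L\sum_{l<L}Q_{n+l}(g_n)-Q_*(g_n)|\le C\veps$ for every $n$. Replacing $g_n$ by $f$, we obtain
$$\varlimsup_{n\to+\infty}\Big|\frac1L\sum_{l<L}Q_{n+l}(f)-Q_*(f)\Big|\le C\veps,$$
where $C$ is independent of $\veps$, $M$ and $L$. Cutting a long average into blocks of length $L$, we see that every limit point of the Ces\`aro means of $(Q_l(f))$ is within $C\veps$ of $Q_*(f)$. As $\veps$ is arbitrary, these means converge.

For (\ref{eqn_BBM}), put $s=\beta_p-\beta$. By Fubini's theorem, as $s\downarrow0$,
\begin{align*}
\int_K\int_K\frac{|f(x)-f(y)|^p}{d(x,y)^{\alpha+\beta}}\md\mu(y)\md\mu(x)&=(\alpha+\beta)\int_0^\infty r^sA_p(f,r)\frac{\md r}r\\
&=(\alpha+\beta)\int_{1/a}^1r^s\sum_{l=0}^\infty a^{-ls}A_p(f,ra^{-l})\frac{\md r}r+O(1).
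\end{align*}
Let $A_*(r)$ be the Ces\`aro limit of $(A_p(f,ra^{-l}))_l$. Ces\`aro convergence implies Abel convergence, and $A_p(f,\cdot)$ is bounded. By dominated convergence, the limit (\ref{eqn_BBM}) exists and equals
$$\frac{\alpha+\beta_p}{\log a}\int_{1/a}^1A_*(r)\frac{\md r}r.$$
By Theorem \ref{thm_main}, this is comparable to $\sup_{r>0}E_{p,\delta}(f,r)$.
\end{proof}

It remains to give the example for $p=1$.

\begin{proof}[Proof of Theorem \ref{thm_lim} (2)]
In this proof, $c$ and $C$ are positive absolute constants. For a large integer $q$, let $D=2$, $a=4q+1$, and
$$T=\{0,q-1,q+1,3q-1,3q+1,4q\},\qquad S=\{i\in\{0,\ldots,a-1\}^2:i_1\in T\text{ or }i_2\in T\}.$$
This defines a generalized Sierpi\'nski carpet with $N_*=12a-36$. The $6^n$ rows of $W_n$ whose base-$a$ digits all lie in $T$ are full. A column with no digit in $T$ has $6^n$ points. Hence $\gamma_n=6^n$. For $\theta=\alpha+\beta_1$, we get $a^\theta=N_*^2/6$, so $1\le a^{\theta-2}\le24$.

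Let $\Sigma\subseteq[1/4,1/2]$ be the set of numbers in $(0,1)$ whose base-$a$ digits all lie in $\{q,2q\}$. The two constant digit sequences give $1/4$ and $1/2$. For $t\in\Sigma$, the line $\{x_1=t\}$ meets $6^n$ cells of level $n$. So it is $\mu$-null, and $f_t=\one_{\{x_1<t\}}$ satisfies $e_n(f_t)\le4$. Thus $f_t\in\calF_1$.

Let $\psi_\beta(t)$ be the integral of $d(x,y)^{-\alpha-\beta}$ over the pairs $(x,y)$ with $x_1<t<y_1$ which lie in different cells of level one. Such pairs satisfy $d(x,y)\ge1/(4a)$. Indeed, the six cells on the line are at mutual distance at least $1/a$, and all other cells are at distance at least $1/(4a)$ from the line. Consequently $\psi=\psi_{\beta_1}$ is continuous on $\Sigma$, and $\psi_\beta\to\psi$ uniformly as $\beta\uparrow\beta_1$. Sort the pairs $(x,y)$ by the last level $n$ at which they share a cell. Since $6N_*^{-2}a^{\alpha+\beta}=a^{-(\beta_1-\beta)}$, this gives
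\begin{equation}\label{eqn_series}
\int_K\int_K\frac{|f_t(x)-f_t(y)|}{d(x,y)^{\alpha+\beta}}\md\mu(y)\md\mu(x)=2\sum_{n=0}^\infty a^{-n(\beta_1-\beta)}\psi_\beta(\{a^nt\}),
\end{equation}
where $\{\cdot\}$ denotes the fractional part.

We now compare two values of $\psi$. For $t=1/4$, the $a$ pairs of cells $(q-1,j)$, $(q+1,j)$ give
$$\psi(1/4)\ge aN_*^{-2}(a/4)^\theta\ge ca.$$
For $t=1/2$, every column of level one which meets $\{|x_1-1/2|<1/8\}$ has six cells. Hence $\mu(\{|x_1-1/2|<r\})\le Cr$ for $r\ge1/(4a)$, and the pairs with $x_1<1/2<y_1$ and $d(x,y)<r$ have measure at most $Cr^2$. Also $d(x,y)^{-\theta}\le Cd(x,y)^{-2}$ when $d(x,y)\ge1/(4a)$. Summing over dyadic $r$ gives $\psi(1/2)\le C\log a$. We fix $q$ so large that $\psi(1/4)>\psi(1/2)$.

Choose $t\in\Sigma$ whose digits in the positions $j!\le n<(j+1)!$ equal $q$ for even $j$ and $2q$ for odd $j$. Take $\beta_1-\beta=s_j=1/(j!\sqrt j)$. The probability weights $(1-a^{-s_j})a^{-ns_j}$ give mass tending to $1$ to the range $j!\le n\le(j+1)!/2$. On this range, $\{a^nt\}$ tends uniformly to $1/4$ along even $j$ and to $1/2$ along odd $j$. By (\ref{eqn_series}), the expression in (\ref{eqn_BBM}) for $f_t$ has the two distinct limit points $2\psi(1/4)/\log a$ and $2\psi(1/2)/\log a$.
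\end{proof}

\begin{thebibliography}{99}

\bibitem{AB22} P. Alonso Ruiz and F. Baudoin. Oscillations of BV measures on nested fractals. arXiv:2201.12274.

\bibitem{ABCRST3} P. Alonso-Ruiz, F. Baudoin, L. Chen, L. Rogers, N. Shanmugalingam and A. Teplyaev. Besov class via heat semigroup on Dirichlet spaces III: BV functions and sub-Gaussian heat kernel estimates. arXiv:1903.10078.

\bibitem{BBE15} R. Balka, Z. Buczolich and M. Elekes. A new fractal dimension: the topological Hausdorff dimension. \emph{Adv. Math.}, 274:881--927, 2015.

\bibitem{BB90} M. T. Barlow and R. F. Bass. On the resistance of the Sierpi\'nski carpet. \emph{Proc. Roy. Soc. London Ser. A}, 431:345--360, 1990.

\bibitem{BBKT10} M. T. Barlow, R. F. Bass, T. Kumagai and A. Teplyaev. Uniqueness of Brownian motion on Sierpi\'nski carpets. \emph{J. Eur. Math. Soc.}, 12:655--701, 2010.

\bibitem{Bau22} F. Baudoin. Korevaar-Schoen-Sobolev spaces and critical exponents in metric measure spaces. arXiv:2207.12191.

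\bibitem{BK13} M. Bourdon and B. Kleiner. Combinatorial modulus, the combinatorial Loewner property, and Coxeter groups. \emph{Groups Geom. Dyn.}, 7:39--107, 2013.

\bibitem{FW56} M. Frank and P. Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.}, 3:95--110, 1956.

\bibitem{GYZ23} J. Gao, Z. Yu and J. Zhang. Heat kernel-based $p$-energy norms on metric measure spaces. arXiv:2303.10414.

\bibitem{Hut81} J. E. Hutchinson. Fractals and self-similarity. \emph{Indiana Univ. Math. J.}, 30:713--747, 1981.

\bibitem{Kaj10} N. Kajino. Remarks on non-diagonality conditions for Sierpinski carpets. In \emph{Probabilistic approach to geometry}, Adv. Stud. Pure Math. 57, pages 231--241, 2010.

\bibitem{KS24} N. Kajino and R. Shimizu. Korevaar-Schoen $p$-energy forms and associated $p$-energy measures on fractals. arXiv:2404.13435.

\bibitem{KZ92} S. Kusuoka and X. Y. Zhou. Dirichlet forms on fractals: Poincar\'e constant and resistance. \emph{Probab. Theory Related Fields}, 93:169--196, 1992.

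\bibitem{Mur26} M. Murugan. Poincar\'e inequalities on generalized Sierpi\'nski carpets. arXiv:2612.16067.

\bibitem{MS23} M. Murugan and R. Shimizu. First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet. arXiv:2308.06232.

\bibitem{Shi24} R. Shimizu. Construction of $p$-energy and associated energy measures on Sierpi\'nski carpets. arXiv:2110.13902.

\bibitem{Shi24b} R. Shimizu. Characterizations of Sobolev functions via Besov-type energy functionals in fractals. arXiv:2410.15317.

\bibitem{Yan23} M. Yang. Korevaar-Schoen spaces on Sierpi\'nski carpets. arXiv:2306.09900.

\bibitem{Yan26} M. Yang. On the uniqueness of $p$-energy on the Sierpi\'nski carpet. arXiv:2610.26720.

\end{thebibliography}

\end{document}
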